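\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Trees grown by enhanced redirection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the enhanced redirection tree of Gabel, Krapivsky and Redner. Each new vertex picks a uniform target and joins it with probability $b^{-\lambda}$, where $b$ is the degree of the target's parent. Otherwise it joins that parent. Simulations led these authors to predict hubs of linear degree, about $n^{\nu-1}k^{-\nu}$ vertices of degree $k$ with $1<\nu<2$, and a phase transition at $\lambda=2$. We prove that the transition occurs at a single point $\lambda_c\in(3/2,7/4)$, and hence not at $2$. Below $\lambda_c$ the predicted scaling holds almost surely, with a random prefactor that is positive whenever the number of non-leaves diverges. From $\lambda_c$ on, only finitely many vertices ever stop being leaves. We also determine the asymptotic sizes of the hubs and, for general monotone redirection rules, give a necessary and sufficient condition for hubs to exist.
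\end{abstract}

\maketitle

\section{Introduction}

{\bf Growth by redirection.} In a redirection model, a newcomer inspects only one random vertex and its immediate surroundings. Krapivsky and Redner \cite{KR01} observed that if the newcomer is passed to the parent of that vertex with a fixed probability, the result is an affine preferential attachment tree. Its degrees follow a power law with exponent larger than $2$. Gabel, Krapivsky and Redner \cite{GKR13,GKR14} let the redirection probability tend to one with the degree of the parent. They called this \emph{enhanced redirection} and proposed it as a mechanism for degree exponents below $2$. In a sparse network such an exponent is impossible if the number of vertices of each degree is proportional to the size of the network.

{\bf The model.} The tree $T_1$ is a root with a loop, and the root is its own parent. Given $T_n$, choose a target uniformly among its vertices. Let $a$ be the degree of the target and $b$ the degree of its parent. Vertex $n+1$ becomes a child of the target with probability $\delta(a,b)$, and a child of the target's parent otherwise. The main case, both in \cite{GKR13,GKR14} and here, is the \emph{power rule}
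\[
\delta(a,b)=b^{-\lambda},\qquad \lambda>0 .
\]

{\bf Motivation and challenges.} The following predictions are made in \cite{GKR13,GKR14}.
\begin{enumerate}
\item[(P1)] Several vertices have degree of order $n$, and the $j$th largest degree is of order $nj^{-1/(\nu-1)}$.
\item[(P2)] For $k\ge2$, the number of vertices of degree $k$ is of order $n^{\nu-1}k^{-\nu}$, where $\nu=\nu(\lambda)\in(1,2)$ and $\nu\to2$ as $\lambda\to0$.
\item[(P3)] These numbers, divided by $n^{\nu-1}$, stay random in the limit, while their ratios become deterministic.
\item[(P4)] This regime ends at $\lambda=2$, beyond which vertices of degree two disappear.
\end{enumerate}
The behaviour is also expected there to persist for any rule with $\delta(a,b)\to0$ as $b\to\infty$.

Two features make these statements hard to prove. The non-leaves are a vanishing fraction of the tree, so a law of large numbers at scale $n$ says nothing about them. Moreover, the growth of a degree depends on the degree of the parent, whose growth depends on the grandparent, and so on. The degree counts therefore satisfy no closed system of equations.

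{\bf Results and comparison.} We prove (P1)--(P3) for all $\lambda$ below a critical value $\lambda_c$, on the event that the number of non-leaves diverges (Theorems~\ref{thm:all}, \ref{thm:scaling} and~\ref{thm:sizes}). We show that $3/2<\lambda_c<7/4$, which disproves (P4) (Theorem~\ref{thm:transition}). The condition $\delta\to0$ does not suffice for hubs: for monotone rules, the exact condition is $\sum_b\delta(1,b)/b<\infty$ (Theorem~\ref{thm:criterion}).

The scaling law rests on the following observation. Since parents are hubs, each vertex is joined directly only finitely often. Below a vertex that is joined directly exactly once, the tree evolves independently of all ancestors. These vertices form a single-type branching process.

{\bf Earlier work.} The papers \cite{GKR13,GKR14} compute the probability that $T_n$ is a star, which stays positive exactly when $\lambda>1$. Their remaining evidence is numerical, or comes from rate equations in which the growth $n^{\nu-1}$ is assumed. We know of no previous proof of (P1)--(P3) for any $\lambda$.

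Similar scaling is predicted when the newcomer joins a uniform neighbour of the target \cite{KR17}. For that model, Cannings and Jordan \cite{CJ13} proved that almost all vertices are leaves. Addario-Berry et al.\ \cite{RFT} proved that hubs exist and that the number of non-leaves lies between $n^{0.1}$ and $n^{0.9}$. Hartle et al.\ \cite{HKRZ} obtain exponents from rate equations for variants that redirect to leaves. Banerjee, Bhamidi and Huang \cite{BBH} study redirection to a random ancestor, independently of degrees.

In Section~\ref{sec:criterion} we adapt two devices from \cite{RFT}: a submartingale built from a shifted leaf count, and repeated attempts to start its growth. The use of general branching processes for growing trees is standard, see \cite{RTV}. Our regeneration is an instance of the splitting method of Nummelin \cite{Num} and Athreya and Ney \cite{AN}.

{\bf Outline.} Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:local} and~\ref{sec:global} state the results on single vertices and on the whole tree, and Sections~\ref{sec:prooflocal} and~\ref{sec:proofglobal} prove them. Section~\ref{sec:open} lists what remains open. The monotonicity needed for the uniqueness of $\lambda_c$ is proved in the appendix.

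\section{Notation}\label{sec:notation}

Vertices are labelled by arrival time, and $D_n(v)$ is the degree of $v$ in $T_n$. The loop adds $2$ to the degree of the root, which is not counted among its own children. A \emph{leaf} has degree one, and the other vertices form the \emph{core}. Let $\cC_n$ be the size of the core and $N_n(k)$ the number of vertices of degree $k$. Put $Z_v=\lim_n D_n(v)/n$, and call $v$ a \emph{hub} if $Z_v>0$.

A rule is \emph{monotone} if $\delta(a,b)\in(0,1)$ is non-decreasing in $a\ge1$ and non-increasing in $b\ge2$. We write $\delta_b=\delta(1,b)$.

The proofs use continuous time. Every vertex carries a Poisson clock of rate one, and is the target of a newcomer whenever its clock rings. The number of vertices $N(t)$ is a Yule process, and the tree is $T_n$ while $N(t)=n$. Thus $e^{-t}N(t)\to\Xi$ almost surely, where $\Xi$ is a standard exponential variable, and $\sup_te^{-t}N(t)$ is square integrable. We write $D_v(t)$, $\cC(t)$ and $N_k(t)$ for the quantities above at time $t$, and $L_v(t)$ for the number of children of $v$ that are leaves. Constants $c,C\in(0,\infty)$ may change from line to line, and $\|\cdot\|$ is the supremum norm.

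\section{Local results}\label{sec:local}

Our first theorem shows that hubs either carry all of the mass or do not exist.

\begin{thm}[Criterion for hubs]\label{thm:criterion}
For a monotone rule, all the limits $Z_v$ exist almost surely.
\begin{enumerate}
\item[(a)] If $\sum_b\delta_b/b<\infty$, then almost surely $\sum_vZ_v=1$ and $\cC_n=o(n)$.
\item[(b)] If $\sum_b\delta_b/b=\infty$, then almost surely $\max_vD_n(v)=o(n)$.
\end{enumerate}
\end{thm}

Part (a) covers the power rule and the rule $\delta(a,b)=a^\lambda/(a^\lambda+b^\lambda)$. Part (b) covers $\delta(a,b)=1/\log(b+1)$, although its redirection probability tends to one.

\begin{thm}[Every core vertex is a hub]\label{thm:all}
Under the power rule, almost surely every vertex that ever has a child is a hub.
\end{thm}

\section{Global results}\label{sec:global}

This section concerns the power rule.

\begin{thm}[Phase transition]\label{thm:transition}
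There is $\lambda_c\in(3/2,7/4)$ such that $\p\{\cC_n\to\infty\}$ equals $1$ for $\lambda\le1$, lies in $(0,1)$ for $1<\lambda<\lambda_c$, and equals $0$ for $\lambda\ge\lambda_c$.
\end{thm}

By Theorem~\ref{thm:all}, when the core stays finite the tree eventually consists of finitely many linked stars of linear size. In particular it eventually has no vertex of degree two.

\begin{thm}[Scaling law]\label{thm:scaling}
Let $\lambda<\lambda_c$. There are constants $\mu\in(\max\{0,1-\lambda\},1)$ and $\gamma>0$, a probability distribution $(p_k)_{k\ge2}$ with $p_k\sim\mu\gamma k^{-1-\mu}$, and a finite random variable $W$ such that, almost surely,
\[
\frac{\cC_n}{n^\mu}\to W\qquad\text{and}\qquad\frac{N_n(k)}{n^\mu}\to p_kW\quad\text{for all }k\ge2 .
\]
The events $\{W>0\}$ and $\{\cC_n\to\infty\}$ agree almost surely, and $W$ is not almost surely constant.
\end{thm}

Thus $\nu=1+\mu$. The number $\mu$ is the root of $m(\mu)=1$, with $m$ given by \eqref{eq:m}. The same constants describe the hubs.

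\begin{thm}[Sizes of the hubs]\label{thm:sizes}
Let $\lambda<\lambda_c$. As $x\downarrow0$,
\[
x^\mu\,\#\{v:Z_v\ge x\}\to\gamma W\quad\text{in probability.}
\]
\end{thm}

On $\{W>0\}$, the $j$th largest of the $Z_v$ is therefore of order $j^{-1/\mu}$ in probability, as in (P1).

\section{Proofs of local properties}\label{sec:prooflocal}

\subsection{General rules [Proof of Theorem~\ref{thm:criterion}]}\label{sec:criterion}

A vertex of degree $k$ has at most $k-1$ children. Each passes newcomers to it at rate at most $1-\delta_k$, and its own clock contributes at most $1$. So it gains children at rate at most
\begin{equation}\label{eq:rate}
k-(k-1)\delta_k ,
\end{equation}
the second term being absent for $k=1$. Hence $e^{-t}D_v(t)$ is a non-negative supermartingale from the birth time $t_v$ of $v$ on. Call its limit $Y_v$. Then $Z_v=Y_v/\Xi$ exists, and Fatou's lemma gives $\sum_vY_v\le\Xi$.

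\begin{proof}[Proof of (b)]
By \eqref{eq:rate}, the process
\[
e^{-t}D_v(t)\exp\Big(\int_{t_v}^t\big(1-1/D_v(u)\big)\delta_{D_v(u)}\,du\Big)
\]
is also a non-negative supermartingale, so it is almost surely bounded. If $Y_v>0$, then $D_v(u)$ is of order $e^u$, and the integral diverges because $\delta_b$ is monotone and $\sum_b\delta_b/b=\infty$. Hence $Y_v=0$ almost surely.

Let $Y_v^*=\sup_te^{-t}D_v(t)$. After $t_v$ the degree of $v$ is dominated by a Yule process, so
\[
\E\sum_v(Y_v^*)^2\le C\,\E\sum_ve^{-2t_v}=C\Big(1+\int_0^\infty e^{-t}dt\Big)<\infty .
\]
Thus $Y_v^*\to0$ as $v\to\infty$, and so $\max_ve^{-t}D_v(t)\to0$.
\end{proof}

For (a), put $S_\ell=\sum_{j\ge\ell}\delta_j/j$ and choose $\ell_0\ge2$ with $\delta_{\ell_0}\le1/8$. Let $\varphi(\ell)=0$ for $\ell\le\ell_0$, and otherwise
\[
\varphi(\ell)=\max\{0,\ \ell(1-4S_\ell)-\ell_0\}.
\]
This function is non-decreasing, $\varphi(\ell)\le\ell$, and $\varphi(\ell)/\ell\to1$.

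\begin{lem}\label{lem:submart}
For every $v$, the process $e^{-t}\varphi(L_v(t))$, taken to be $0$ before $t_v$, is a submartingale.
\end{lem}

\begin{proof}
When $L_v=\ell>\ell_0$, this count increases at rate at least $\ell(1-\delta_\ell)$ and decreases at rate at most $\ell\delta_\ell$. If $\varphi(\ell)>0$, then
\[
\varphi(\ell+1)-\varphi(\ell)\ge1-4S_\ell+4\delta_\ell,\qquad
\varphi(\ell)-\varphi(\ell-1)\le1+8\delta_{\ell-1}\le2 .
\]
So the drift of $\varphi(L_v)$ is at least
\[
\ell\big[(1-\delta_\ell)(1-4S_\ell+4\delta_\ell)-2\delta_\ell\big]\ge\ell(1-4S_\ell)\ge\varphi(\ell).
\]
If $\varphi(\ell)=0$, the drift is non-negative because $\varphi\ge0$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $M_t=e^{-t}\sum_v\varphi(L_v(t))$. Then $\E M_t$ is non-decreasing and at most $1$. We show that it tends to $1$.

Fix $B\ge2$, and let $U(t)$ be the number of leaves whose parent has degree at most $B$. Fix $\ell_1$ with $\varphi(\ell_1)\ge1$, and let $u$ be counted by $U(t)$. Until its parent's degree changes, which happens at rate at most $B$, the leaf $u$ gains a child at rate at least $\delta_B$. While $1\le L_u<\ell_1$, the count $L_u$ increases at rate at least $1-\delta_2$ and decreases at rate at most $\ell_1$. So $L_u$ reaches $\ell_1$ before time $t+1$ with conditional probability at least some $c_B>0$.

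Lemma~\ref{lem:submart} and optional stopping now give
\[
\E M_{t+1}-\E M_t\ge c_Be^{-t-1}\E U(t).
\]
Therefore $\int_0^\infty e^{-t}\E U(t)\,dt<\infty$. The core grows at rate at most $U(t)+\delta_BN(t)$, so $\limsup_te^{-t}\E\cC(t)\le\delta_B$. As $B$ is arbitrary, $e^{-t}\E\cC(t)\to0$.

Given $\eta>0$, choose $\ell_2$ with $\varphi(\ell)\ge(1-\eta)\ell$ for $\ell\ge\ell_2$. Since $N=\cC+\sum_vL_v$,
\[
N(t)-\sum_v\varphi(L_v(t))\le(1+\ell_2)\cC(t)+\eta N(t).
\]
Hence $\E M_t\to1$.

The submartingales of Lemma~\ref{lem:submart} are uniformly integrable. Their limits $Y_v'\le Y_v$ thus satisfy $\E\sum_vY_v'\ge\lim_t\E M_t=1=\E\Xi$. It follows that $\sum_vY_v'=\sum_vY_v=\Xi$ almost surely. So $\sum_vZ_v=1$, and the number of leaves is $(1-o(1))N(t)$.
\end{proof}

\subsection{The power rule [Proof of Theorem~\ref{thm:all}]}

From now on we consider the power rule, and put
\[
\eps_k=k^{-\lambda},\qquad r_k=(k-1)(1-\eps_k).
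\]
A non-root vertex of degree $k$ whose parent has degree $b$ gains children at rate $r_k+\eps_b$. The root gains children at rate $r_k+\eps_k$. No rate depends on the degrees of descendants, so we may construct the process one generation at a time, as follows.

Let $\cD$ consist of the non-decreasing right-continuous paths $d:[0,\infty)\to\{2,3,\dots\}$ and the constant path $\infty$, for which $\eps_\infty=0$. Under $\p_d$, let $D$ start at $2$ and increase by one at rate $r_{D_t}$. Let it also increase by one at each point of an independent Poisson process of intensity $\eps_{d(t)}$. We call these points \emph{hits}.

Given the degree path of $v$, its children evolve independently. A child $u$ remains a leaf until the first point $\sigma_u$ after its birth of a Poisson process of intensity $\eps_{D_v(t)}$. If $\sigma_u<\infty$, we say that $u$ is \emph{activated} at time $\sigma_u$ with \emph{type} $d=D_v(\sigma_u+\cdot)$. The later points are its hits, and $D_u(\sigma_u+\cdot)$ has law $\p_d$.

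Let $\tau_k$ be the time at which $D$ reaches $k$, and $H_k=\tau_{k+1}-\tau_k$. Let $E_k$ be the total jump rate integrated over $[\tau_k,\tau_{k+1}]$. The $E_k$ are independent standard exponential variables. Under every $\p_d$, and also for the root, the jump rate at $k$ lies in $[r_k,k]$. Hence
\begin{equation}\label{eq:sandwich}
E_k/k\le H_k\le E_k/r_k .
\end{equation}
By the left inequality, $D$ is dominated by a Yule process started from $2$. In particular $Y^*=\sup_te^{-t}D_t$ is bounded in $L^2$, uniformly in $d$.

The series $\sum_k(1/r_k-1/k)$ and $\sum_k(E_k-1)/r_k$ converge, so the right inequality gives $\tau_k\le\log k+O(1)$ almost surely. The limit of the supermartingale $e^{-t}D_t$ therefore satisfies
\begin{equation}\label{eq:Y}
Y=\lim_te^{-t}D_t=\lim_kke^{-\tau_k}\in(0,\infty)\quad\text{almost surely.}
\end{equation}
This proves Theorem~\ref{thm:all}. For later use we note that
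\begin{equation}\label{eq:A}
A:=\int_0^\infty\eps_{D_t}\,dt\le\bar A:=\sum_k\eps_kE_k/r_k<\infty\quad\text{almost surely.}
\end{equation}

\section{Proofs of global properties}\label{sec:proofglobal}

\subsection{Free vertices}

An activated vertex is \emph{free} if it receives no hits. A vertex of type $d$ is free with probability
\[
s(d)=\exp\Big(-\int_0^\infty\eps_{d(t)}\,dt\Big).
\]
The \emph{free tree} is the process formed by a vertex of type $\infty$, activated at time $0$, and its descendants. We call that vertex the \emph{top}. Conditionally on a vertex being free, its subtree is a time-shifted copy of the free tree, independent of the process outside the subtree.

The \emph{clan} of a free vertex $v$ consists of $v$ and the activated descendants that can be reached from $v$ through non-free vertices only, the endpoint included. The \emph{successors} of $v$ are the free children of members of its clan. The life of $v$ records the degree paths of the clan, the activation times of their children, and which children are free. These lives are independent and identically distributed. So the free vertices of the free tree, born at their activation times, form a Crump--Mode--Jagers branching process.

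Consider an activated vertex with path $D$. Its $j$th child is born at time $\tau_{j+1}$. Given $D$, its expected number of leaf children at time $t$ is
\[
\ell_t=\sum_{j<D_t}\exp\Big(-\int_{\tau_{j+1}}^t\eps_{D_u}\,du\Big)\in\big[e^{-A}(D_t-1),\,D_t-1\big].
\]
For measurable $f$ on $\cD$ and $\theta\ge0$, put
\[
F_\theta^f=\int_0^\infty e^{-\theta t}\,\ell_t\,\eps_{D_t}\,f(D_{t+\cdot})\,dt .
\]
This is the conditional expectation, given $D$, of the sum of $e^{-\theta\sigma_u}f(\text{type of }u)$ over the activated children $u$. Define
\[
Q_\theta f(d)=\E_dF_\theta^f,\qquad K_\theta f(d)=\E_d[F_\theta^f;\text{not free}],\qquad\kappa_\theta f=\E_\infty F_\theta^f .
\]
Then $Q_\theta f=K_\theta f+s\cdot\kappa_\theta f$. The expected sum of $e^{-\theta\sigma_u}$ over the successors of the top is
\begin{equation}\label{eq:m}
m(\theta)=\sum_{n\ge0}\kappa_\theta K_\theta^ns\in(0,\infty].
\end{equation}
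Let $R(\lambda)=m(0)$ be the mean number of successors. Let $I=(1-\lambda,\infty)$ if $\lambda\le1$, and $I=[0,\infty)$ if $\lambda>1$.

\begin{lem}\label{lem:basic}
Let $\theta\in I$ and $c_0=\E e^{-\bar A}$. Then:
\begin{enumerate}
\item[(i)] $\sup_d\E_d(F_\theta^1)^2<\infty$;
\item[(ii)] $K_\theta s\ge c_0K_\theta1$ and $\kappa_\theta s\ge c_0\kappa_\theta1$;
\item[(iii)] there is $C$ with $Q_\theta f(d)\le C\kappa_\theta f+\frac12\|f\|$ for all $d$ and all bounded $f\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $F_\theta^1\le\int e^{-\theta t}D_t^{1-\lambda}dt$. This is at most $(Y^*)^{1-\lambda}/(\theta-1+\lambda)$ if $\lambda\le1$, and at most $\sum_kk^{1-\lambda}E_k/r_k$ if $\lambda>1$. This gives (i).

For (ii), condition on all the hits and on $D$ up to time $t$. This determines $\ell_t$, $D_t$, and whether the vertex is free. Hits can only shorten the remaining holding times, so $\int_t^\infty\eps_{D_u}du$ is stochastically dominated by $\bar A$. Hence $s(D_{t+\cdot})$ has conditional mean at least $c_0$.

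For (iii), write $r=r_{D_t}$ and $g=\eps_{d(t)}\le1$. The relative entropy of the law of $D$ under $\p_d$ with respect to its law under $\p_\infty$, both stopped at $\tau_k$, is
\begin{equation}\label{eq:entropy}
\E_d\int_0^{\tau_k}\big[(r+g)\log(1+g/r)-g\big]dt\le\E_d\int_0^\infty\frac{g^2}{r}\,dt\le\sum_jr_j^{-2}<\infty .
\end{equation}
So the likelihood ratios are uniformly integrable under $\p_\infty$. The law of the whole path thus has a density $\Lambda_d$, and $\E_d\log^+\Lambda_d$ is bounded in $d$. By the Cauchy--Schwarz inequality,
\[
Q_\theta f(d)\le C\,\E_\infty F_\theta^f+\|f\|\,\big(\E_d(F_\theta^1)^2\big)^{1/2}\,\p_d\{\Lambda_d>C\}^{1/2}.
\]
For large $C$, the last term is at most $\|f\|/2$ by (i) and Markov's inequality.
\end{proof}

The next lemma lets us transfer almost sure statements, and convergence in probability, from the free tree to the original tree.

\begin{lem}\label{lem:transfer}
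Condition the free tree on the first child of the top never being activated, and delete this child. The law of the original process is absolutely continuous with respect to the resulting law.
\end{lem}

\begin{proof}
The bound \eqref{eq:entropy} also holds with $g=\eps_{D_t}$. So the law of the root's degree path is absolutely continuous with respect to $\p_\infty$. Given the path, the children born at $\tau_3,\tau_4,\dots$ and their descendants evolve in the same way in both processes. The first child of the top is conditionally independent of them, and is never activated with conditional probability $e^{-A}>0$.
\end{proof}

\subsection{Growth of the core}

We first show that a clan with finitely many successors on average has exponentially few members in late generations.

\begin{lem}\label{lem:gap}
Let $\theta\in I$ and $z\in(0,1]$, and suppose that $\sum_nz^n\kappa_\theta K_\theta^ns<\infty$. Then $G=\sum_n(zK_\theta)^n1$ is bounded, and
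\begin{equation}\label{eq:gap}
zK_\theta G\le(1-1/\|G\|)\,G .
\end{equation}
If $z=1$ and $\theta$ is interior to $I$, then $\sum_nK_\beta^n1$ is bounded for some $\beta\in I$ with $0<\beta<\theta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), $\kappa_\theta K_\theta^n1\le c_0^{-1}\kappa_\theta K_\theta^ns$, so $\kappa_\theta G<\infty$. The partial sums $G_n$ of $G$ are bounded functions by Lemma~\ref{lem:basic}(i). Part (iii) gives
\[
\|G_{n+1}\|=\|1+zK_\theta G_n\|\le1+C\kappa_\theta G+\tfrac12\|G_n\| .
\]
So $G$ is bounded, and \eqref{eq:gap} follows from $zK_\theta G=G-1$.

Now let $z=1$, and fix $\theta'\in I$ with $\theta'<\theta$. For $\beta<\theta$ close to $\theta$ we have $e^{-\beta t}-e^{-\theta t}\le C(\theta-\beta)e^{-\theta't}$. Hence $K_\beta G\le K_\theta G+C(\theta-\beta)$. As $G\ge1$, the right side is at most $(1-1/(2\|G\|))G$ when $\theta-\beta$ is small. Iterating proves the last claim.
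\end{proof}

\begin{lem}\label{lem:malthus}
If $\lambda\le1$, then $R(\lambda)=\infty$. If $R(\lambda)>1$, there is $\mu\in(\max\{0,1-\lambda\},1)$ with $m(\mu)=1$, and $\sum_nK_\beta^n1$ is bounded for some $\beta\in I$ with $0<\beta<\mu$.
\end{lem}

\begin{proof}
If $\lambda\le1$, then \eqref{eq:Y} and \eqref{eq:A} give, almost surely,
\begin{equation}\label{eq:infinite}
F_{1-\lambda}^s\ge e^{-2A}\int_0^\infty e^{-(1-\lambda)t}(D_t-1)D_t^{-\lambda}\,dt=\infty .
\end{equation}
So $m(1-\lambda)=\infty$, and hence $R(\lambda)=\infty$.

Next, the number of vertices of the free tree other than the top is a Yule process started from one. Hence $\E\sum_vY_v\le1$ in the free tree. The free vertices in generation $n$ of the branching process contribute $m(1)^n\E_\infty Y$ to this expectation. Summing over $n$ shows that $m(1)<1$.

Suppose that $R(\lambda)>1$, and let $\mu=\inf\{\theta:m(\theta)\le1\}$. By monotone convergence $m$ is right-continuous. So $\mu>\max\{0,1-\lambda\}$ and $m(\mu)\le1$. Lemma~\ref{lem:gap} provides $\beta$, and $m(\beta)<\infty$. Therefore $m$ is continuous at $\mu$, so $m(\mu)=1$ and $\mu<1$.
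\end{proof}

\begin{lem}\label{lem:survival}
In the free tree, almost surely $\cC(t)\to\infty$ if and only if there are infinitely many free vertices. In the original tree, $\p\{\cC_n\to\infty\}$ equals $1$ if $\lambda\le1$, lies in $(0,1)$ if $\lambda>1$ and $R(\lambda)>1$, and equals $0$ if $R(\lambda)\le1$.
\end{lem}

\begin{proof}
Let $\lambda\le1$. Given $D$, the children of the top are activated and free independently. By \eqref{eq:infinite}, their probabilities have an infinite sum. So almost surely there are infinitely many free vertices, and Lemma~\ref{lem:transfer} finishes this case.

Let $\lambda>1$. Each vertex then has finitely many activated children. Explore the activated vertices in breadth-first order, revealing for each its hits, its path and the activation times of its children. Let $\cF_i$ be the information after $i$ steps. Whatever its type $d$, the next vertex has a first child that is activated and free with probability
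\[
\E_d[Ae^{-A}]\ge\E[\tfrac12\eps_2E_2e^{-\bar A}]=:c_1>0 .
\]
Let $B_j$ be the event that no vertex after the $j$th is free. On $\{\cC(t)\to\infty\}$ we have $\p\{B_j\mid\cF_i\}\le1-c_1$ for all $i\ge j$. By L\'evy's zero--one law, $B_j\cap\{\cC(t)\to\infty\}$ is null. This proves the first assertion.

The generations of free vertices form a Galton--Watson process with mean $R(\lambda)$, in which having no offspring has positive probability. So it survives with positive probability exactly when $R(\lambda)>1$. If $R(\lambda)\le1$, apply Lemma~\ref{lem:transfer}. If $R(\lambda)>1$, the core of the original tree diverges with positive probability, because the root has a free child with positive probability. On the other hand, given the root's path, none of its children is activated with probability $\exp(-\int(D_t-2)\eps_{D_t}dt)>0$.
\end{proof}

\subsection{Degree counts [Proof of Theorem~\ref{thm:scaling}]}

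In this subsection and the next we assume that $R(\lambda)>1$. We show in Section~\ref{sec:location} that this is equivalent to $\lambda<\lambda_c$. We use the following form of Nerman's theorem \cite[Theorem 5.4]{Ner}. The positivity of the limit is due to Doney \cite{Don}; see also \cite[Proposition 1.1]{Ner}.

\begin{thm}\label{thm:nerman}
Consider a Crump--Mode--Jagers process with birth times $\sigma_x$. Suppose that its reproduction point process $\xi$ has a non-lattice intensity, whose Laplace transform $m$ satisfies $m(\mu)=1$ and $m(\beta)<\infty$ for some $0<\beta<\mu$. Suppose also that $\int e^{-\mu t}\xi(dt)$ is square integrable. Then there is a random variable $W_0$, almost surely positive exactly when the total population is infinite, with the following property. Let $\chi\ge0$ be a c\`adl\`ag function of age, determined by the life of an individual and vanishing at negative ages, with $\E\sup_te^{-\beta t}\chi(t)<\infty$. Then
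\[
e^{-\mu t}\sum_x\chi_x(t-\sigma_x)\to\frac{W_0}{|m'(\mu)|}\int_0^\infty e^{-\mu u}\,\E\chi(u)\,du\quad\text{almost surely,}
\]
and the expectation of the left side is bounded in $t$.
\end{thm}

We check the hypotheses for the free vertices, with $\beta$ and $\mu$ from Lemma~\ref{lem:malthus}. The intensity is absolutely continuous. Let $X_\theta$ be the sum of $e^{-\theta\sigma_u}$ over all activated children of members of the top's clan. Then $\E X_\beta=\sum_n\kappa_\beta K_\beta^n1<\infty$. It suffices to show that $X_\mu$ is square integrable.

For a vertex of type $d$, form the analogous sum over $n$ generations of descendants, and set it to zero if the vertex is free. Let $V_n(d)$ be its second moment, and let $G=\sum_nK_\mu^n1$. Given the path and the activation times of the children, the children's sums are independent, with means at most $\|G\|-1$. Moreover,
\[
\E_d\Big(\sum_{\text{children}}e^{-\mu\sigma_u}\Big)^2\le\E_d\big[(F_\mu^1)^2+F_{2\mu}^1\big]\le C .
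\]
Hence $V_{n+1}\le C+K_{2\mu}V_n\le C+K_\mu V_n$, and so $V_n\le CG$ for all $n$. The same step at the top gives $\E X_\mu^2<\infty$.

Let $\chi^{(k)}(t)$ count the members of a clan with degree $k\ge2$ at age $t$, and let $\chi=\sum_k\chi^{(k)}$. Since $\chi(t)\le e^{\beta t}(1+X_\beta)$, Theorem~\ref{thm:nerman} applies to all of these. Define the finite measure $\pi=\sum_n\kappa_\mu K_\mu^n$ on $\cD$, and put
\[
\Gamma_k=\int_0^\infty e^{-\mu t}\mathbf 1_{\{D_t=k\}}\,dt .
\]
Because $\pi s=m(\mu)=1$, we obtain
\begin{equation}\label{eq:pi}
\int_0^\infty e^{-\mu t}\,\E\chi^{(k)}(t)\,dt=\E_\infty\Gamma_k+\int\E_d[\Gamma_k;\text{not free}]\,\pi(dd)=\int\E_d\Gamma_k\,\pi(dd).
\end{equation}
Let $\bar\pi$ be $\pi$ normalised to a probability measure, and set
\[
p_k=\mu\int\E_d\Gamma_k\,\bar\pi(dd),\qquad\gamma=\int\E_dY^\mu\,\bar\pi(dd)\in(0,\infty).
\]
As $\sum_k\Gamma_k=1/\mu$, the $p_k$ sum to one. Theorem~\ref{thm:nerman} and Lemma~\ref{lem:survival} show that, almost surely,
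\[
e^{-\mu t}\cC(t)\to W_1,\qquad e^{-\mu t}N_k(t)\to p_kW_1,
\]
where $W_1>0$ exactly when $\cC(t)\to\infty$. By Lemma~\ref{lem:transfer} the same holds in the original tree. Dividing by $(e^{-t}N(t))^\mu$ gives the limits in Theorem~\ref{thm:scaling}, with $W=W_1\Xi^{-\mu}$.

The jump rate at $k$ lies in $[r_k,k]$, so
\[
\frac{\E_de^{-\mu\tau_k}}{k+\mu}\le\E_d\Gamma_k\le\frac{\E_de^{-\mu\tau_k}}{r_k+\mu}.
\]
Now $ke^{-\tau_k}\to Y$ and $ke^{-\tau_k}\le Y^*$. Dominated convergence gives $k^{1+\mu}p_k\to\mu\gamma$.

It remains to show that $W$ is not constant. For $\lambda>1$ this follows from Lemma~\ref{lem:survival}. Let $\lambda\le1$, so that $W>0$ almost surely.

The subtree of a vertex of any type has at most $Ce^{\mu t}$ core vertices in expectation, at time $t$ after activation. For a free vertex this is the last statement of Theorem~\ref{thm:nerman}. For a non-free vertex, cut the subtree at its first free descendants and use the boundedness of $G$.

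Condition on the event, of positive probability, that all vertices of $T_n$ other than the root are leaves. Restart time at the birth $t_n$ of vertex $n$. The root's degree is then dominated by a Yule process started from $n+1$. By Fatou's lemma, and since $\mu>1-\lambda$, the conditional mean of $e^{\mu t_n}W_1$ is at most
\[
C\int_0^\infty e^{-\mu t}\big((n+1)e^t\big)^{1-\lambda}dt\le Cn^{1-\lambda}.
\]
Meanwhile $e^{t_n}\Xi$ has the Gamma law with shape $n$. So, under the conditioning, $W$ is $O(n^{1-\lambda-\mu})$ in probability, and this bound tends to $0$. Hence $\p\{W<x\}>0$ for every $x>0$, and $W$ is not constant. \qed

\subsection{Sizes of the hubs [Proof of Theorem~\ref{thm:sizes}]}

We work in the free tree. For an activated vertex $v$, let $\hat Y_v=e^{\sigma_v}Y_v$ be the limit \eqref{eq:Y} of its own path. Let $J(t)=\#\{v:Y_v\ge e^{-t}\}$, and let $J_y(t)$ count those among these vertices with $\hat Y_v\le y$.

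Let $\chi_y(u)$ count the members of a clan with $\hat Y_v\le y$ and $\sigma_v+\log(y/\hat Y_v)\le u$, with time measured from the start of the clan. Then $\chi_y\le\chi$, and $J_y(t)$ is the sum of $\chi_y$ over all clans at time $t+\log y$. Theorem~\ref{thm:nerman} and the computation in \eqref{eq:pi} give
\[
e^{-\mu t}J_y(t)\to W_1\int\E_d[Y^\mu;Y\le y]\,\bar\pi(dd)\quad\text{almost surely.}
\]
Given its type and activation time, $\hat Y_v$ is stochastically dominated by an independent Gamma variable $Y^\dagger$ of shape $2$. Since $\E\cC(u)\le Ce^{\mu u}$,
\[
\E[J(t)-J_y(t)]\le\E\big[\cC(t+\log Y^\dagger);Y^\dagger>y\big]\le Ce^{\mu t}\,\E[(Y^\dagger)^\mu;Y^\dagger>y].
\]
Letting $y\to\infty$ shows that $e^{-\mu t}J(t)\to\gamma W_1$ in probability. By Lemma~\ref{lem:transfer}, this also holds in the original tree.

There, $\#\{v:Z_v\ge x\}=J(-\log x-\log\Xi)$. As $J$ is monotone, the convergence in probability survives the random shift by $\log\Xi$: it suffices to round the shift up and down to a finite grid. The theorem follows. \qed

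\subsection{Location of the transition [Proof of Theorem~\ref{thm:transition}]}\label{sec:location}

Here $\lambda>1$ and $\theta=0$, and we drop the subscript $\theta$.

\begin{lem}\label{lem:test}
If $Qh\ge(1+c)h$ for some $c>0$ and some bounded $h\ge0$ with $h(\infty)>0$, then $R(\lambda)>1$.
\end{lem}

\begin{proof}
Suppose that $R(\lambda)\le1$. By Lemma~\ref{lem:gap}, $h_0=\sum_nK^ns$ is bounded, and
\[
Qh_0=h_0-(1-R(\lambda))s\le h_0 .
\]
Lemma~\ref{lem:basic}(ii) gives $Q^{n+1}1\le c_0^{-1}Q^{n+1}s\le c_0^{-1}h_0$. So $Q^nh(\infty)$ is bounded in $n$, a contradiction.
\end{proof}

\begin{lem}\label{lem:window}
We have $R(\lambda)>1$ for $\lambda\le3/2$. For some $\eta>0$, we have $R(\lambda)<1$ for $\lambda\ge7/4-\eta$.
\end{lem}

\begin{proof}
The function $Q1$ is the expected number of activated children. Let $1<\lambda\le3/2$, and put $a_j=\sum_{k>j}k^{-5/2}$. By \eqref{eq:sandwich}, the $j$th child is never activated with probability at most $\prod_{k>j}(1+\eps_k/k)^{-1}\le1/(1+a_j)$. Now $a_1=0.3414\ldots$, $a_2=0.1647\ldots$, and $\sum_ja_j=\zeta(3/2)-\zeta(5/2)=1.2708\ldots$. Hence
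\[
Q1\ge\sum_{j\ge1}\frac{a_j}{1+a_j}\ge\frac{a_1}{1+a_1}+\frac1{1+a_2}\sum_{j\ge2}a_j>1.05 ,
\]
and Lemma~\ref{lem:test} applies with $h=1$. The case $\lambda\le1$ is in Lemma~\ref{lem:malthus}.

While $D=k$ there are at most $k-1$ leaf children. Each is activated during this period with probability at most $\eps_k/(r_k+\eps_k)$. So
\[
Q1\le\sum_{k\ge2}\frac1{k^\lambda-1+1/(k-1)},
\]
and this bound is continuous and decreasing in $\lambda>1$. At $\lambda=7/4$, the terms $k=2,\dots,6$ are below $0.2974$, $0.1578$, $0.0940$, $0.0627$ and $0.0451$. The rest sum to at most
\[
(1-7^{-7/4})^{-1}\int_{13/2}^\infty x^{-7/4}dx<0.339 .
\]
The total is below $0.997$. Thus $\|Q1\|<1$ for $\lambda\ge7/4-\eta$. The core of the free tree then has finite expected size, which forces $R(\lambda)<1$.
\end{proof}

The following proposition is proved in the appendix.

\begin{prop}\label{prop:monotone}
Let $\lambda'\in[3/2,7/4]$ and $R(\lambda')>1$. Then $R(\lambda)>1$ for all $\lambda\in[3/2,\lambda']$, and for all $\lambda>\lambda'$ close enough to $\lambda'$.
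\end{prop}

Let $\lambda_c=\sup\{\lambda:R(\lambda)>1\}$. By Lemma~\ref{lem:window} and Proposition~\ref{prop:monotone}, we have $3/2<\lambda_c<7/4$, and $R(\lambda)>1$ exactly when $\lambda<\lambda_c$. Theorem~\ref{thm:transition} now follows from Lemma~\ref{lem:survival}. \qed

\section{Open questions and future directions}\label{sec:open}

\begin{enumerate}
\item Simulations in \cite{GKR13,GKR14} indicate that $\nu$ decreases in $\lambda$. We prove only the monotonicity needed for the uniqueness of $\lambda_c$. Is $\mu$ strictly decreasing on $(0,\lambda_c)$, and how fast does it vanish at $\lambda_c$?
\item Does Theorem~\ref{thm:scaling} extend to rules that depend on the degree of the target? Children then influence their parents, and our regeneration is no longer exact.
\item The same scaling is predicted in \cite{GKR14} when each newcomer makes two links. We do not treat this case.
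\item If $\delta(a,b)=(\log(b+1))^{-\alpha}$ with $\alpha>1$, then hubs carry all of the mass by Theorem~\ref{thm:criterion}. How large is the core?
\end{enumerate}

\section{Appendix}

We prove Proposition~\ref{prop:monotone}. Throughout, $\theta=0$ and all values of the parameter lie in $[3/2,7/4]$. We show the parameter as a superscript, writing $\E_d^\lambda$, $F^{\lambda,f}$ and $Q^\lambda$. Types are degree paths, so the same function $f$ can be used for different parameters. Put
\[
w_k=k^{-3/2},\qquad y_k=\frac{w_k}{1-w_k},\qquad\rho_k=(k-1)(1-w_k).
\]
Every birth process below has jump rate in $[\rho_k,k]$ at $k$. Hence, for every parameter $\alpha$,
\[
H_k\ge E_k/k,\qquad(k-1)k^{-\alpha}H_k\le y_kE_k .
\]

We need the following numerical bounds, in which sums run over $k\ge2$ unless indicated:
\begin{equation}\label{eq:numbers}
\begin{gathered}
\sum y_k<1.91,\qquad\sum y_k^2<0.42,\qquad\sum\rho_k^{-2}<3.27,\qquad\sum_{k>20}\rho_k^{-2}<0.053,\\
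\sum_{k\ge3}w_ky_k<0.096,\qquad\sum_{k\ge3}y_k/\rho_k<0.31,\qquad\sum w_ky_k\log k<0.28,\\
\sum\max\{y_k\log k,\ w_2\rho_k^{-1}\log2\}^2<0.475 .
\end{gathered}
\end{equation}
To check them, evaluate the terms with $k\le4$ and use $(1-w_k)^{-1}<1.1$ for $k\ge5$. The remaining sums are bounded using $\zeta(3/2)<2.6124$, $\zeta(2)<1.645$, $\zeta(5/2)<1.3415$, $\zeta(3)<1.2021$, $-\zeta'(3)<0.1982$ and $\zeta''(3)<0.2398$. For the sum over $k>20$, use $(1-w_k)^{-2}<1.022$ and $\sum_{j\ge20}j^{-2}<1/19.5$.

Call $f$ \emph{small} if $|f(d)|\le d(0)^{-3/2}$ for all $d$. In $F^{\alpha,1}$, the period with $D=k$ contributes at most $y_kE_k$, and the period with $D=2$ contributes at most $1-e^{-y_2E_2}$. The last variable has second moment $2y_2^2/((1+y_2)(1+2y_2))<0.43^2$. So under each of our laws, and for small $f$,
\begin{equation}\label{eq:L2}
\begin{aligned}
\|F^{\alpha,1}\|_{L^2}&\le(1.91^2+0.42)^{1/2}<2.02,\\
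\|F^{\alpha,f}\|_{L^2}&\le0.43\,w_2+0.096\sqrt2<0.29 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:hellinger}
Let $\p$ and $\tilde\p$ be the laws of two birth processes started at $2$, with rates $q_k(t)$ and $\tilde q_k(t)$ in $[\rho_k,k]$. For every function $F$ of the path,
\[
|\E F-\tilde\E F|\le\Big(\sum_k\sup_t\frac{(q_k-\tilde q_k)^2}{q_k\tilde q_k}\Big)^{1/2}\max\big\{\|F\|_{L^2(\p)},\|F\|_{L^2(\tilde\p)}\big\}.
\]
\end{lem}

\begin{proof}
Let $p$ and $\tilde p$ be densities with respect to a common measure, and let $\p'$ have rates $\sqrt{q\tilde q}$. Up to any jump time, $\sqrt{p\tilde p}$ is the density of $\p'$ multiplied by $\exp(-\frac12\int(\sqrt q-\sqrt{\tilde q})^2dt)$. Under $\p'$, the rate integrated over each holding time has mean one. Passing to the limit in the number of jumps,
\[
\int(\sqrt p-\sqrt{\tilde p})^2\le\E'\int(\sqrt q-\sqrt{\tilde q})^2dt\le\sum_k\sup_t\frac{(q_k-\tilde q_k)^2}{4q_k\tilde q_k}.
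\]
Now write $p-\tilde p=(\sqrt p-\sqrt{\tilde p})(\sqrt p+\sqrt{\tilde p})$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:eigen}
If $R(\lambda')>1$, there are $z\in(0,1)$ and a small function $f$ such that $h=1+1.42f$ satisfies $Q^{\lambda'}h=h/z$.
\end{lem}

\begin{proof}
We drop the superscript $\lambda'$. Let $m_z=\sum_nz^{n+1}\kappa K^ns$, and let $z$ be the supremum of the values with $m_z\le1$. Then $z>0$ and $m_z\le1<m_1$. By \eqref{eq:gap} the series converges slightly beyond $z$, so $m_z=1$. The function $h=\sum_n(zK)^ns$ is bounded by Lemma~\ref{lem:gap}. It satisfies $h(\infty)=1$ and $zQh=h-s+m_zs=h$. Hence
\begin{equation}\label{eq:hdiff}
|h(d)-1|\le|Q1(d)-Q1(\infty)|+\big|(\E_d-\E_\infty)F^{h-1}\big| .
\end{equation}

Let $g=d(0)^{-3/2}$. We have
\[
F^1=\sum_{j\ge1}(1-e^{-A_j}),\qquad\text{where }A_j=\sum_{k>j}\eps_kH_k .
\]
Under $\p_\infty$, $H_k=E_k/r_k$. Under $\p_d$, $H_k$ lies between $E_k/(r_k+g)$ and $E_k/r_k$. Shortening $H_2$ in this way changes the mean of $F^1$ by at most
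\[
\frac{\eps_2}{r_2+\eps_2}-\frac{\eps_2}{r_2+\eps_2+g}\le w_2g,
\]
since $r_2+\eps_2=1$. Shortening $H_k$ for $k\ge3$ changes it by at most $gy_k/\rho_k$. So the first term in \eqref{eq:hdiff} is at most $0.67g$.

By Lemma~\ref{lem:hellinger}, the second term is at most $1.81g$ times the larger $L^2$ norm of $F^{h-1}$. In particular $b=\sup_{d\ne\infty}d(0)^{3/2}|h(d)-1|$ is finite. Now \eqref{eq:L2} gives $b\le0.67+1.81\cdot0.29\,b$, so $b<1.42$.
\end{proof}

\begin{lem}\label{lem:derivative}
Let $h=1+1.42f$ with $f$ small. Let $\lambda<\tilde\lambda$ and $u=\tilde\lambda-\lambda$. Then, for all $d$,
\[
-Cu\le Q^{\tilde\lambda}h(d)-Q^\lambda h(d)\le-0.1u .
\]
\end{lem}

\begin{proof}
We write the difference as
\[
\int_\lambda^{\tilde\lambda}\E_d^{\tilde\lambda}\big[\partial_\alpha F^{\alpha,h}\big]\,d\alpha+\big(\E_d^{\tilde\lambda}-\E_d^\lambda\big)F^{\lambda,h}
\]
and treat the parts $1$ and $f$ of $h$ separately in each term.

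\emph{First term, constant part.} With $A_j=\sum_{k>j}k^{-\alpha}H_k$,
\[
-\partial_\alpha F^{\alpha,1}=\sum_kk^{-\alpha}(\log k)H_k\sum_{j<k}e^{-A_j}.
\]
The inner sum is non-negative and at least $k-1-\sum_ly_lE_l$. For $k\ge4$ we have $\E[E_k\sum_ly_lE_l]<2.06$. Keeping only these $k$, and using $H_k\ge E_k/k$, we get
\begin{align*}
-\E\,\partial_\alpha F^{\alpha,1}&\ge\sum_{k\ge4}k^{-7/4}(\log k)\Big(1-\frac{3.06}k\Big)\\
&\ge\int_4^\infty x^{-7/4}\log x\,dx-3.06\int_{7/2}^\infty x^{-11/4}\log x\,dx>0.92 .
\end{align*}

\emph{First term, small part.} The $j$th child contributes $D_t^{-\alpha}e^{-a}f(D_{t+\cdot})$ to the integrand of $F^{\alpha,f}$, where $a=\int_{\tau_{j+1}}^tD_v^{-\alpha}dv$. We have $0\le-\partial_\alpha a\le a\log D_t$ and $e^{-a}\max\{1,a\}\le1$. Hence
\[
\big|\partial_\alpha(D_t^{-\alpha}e^{-a})\big|\le D_t^{-\alpha}\log D_t .
\]
It follows that $\E|\partial_\alpha F^{\alpha,f}|\le\sum w_ky_k\log k<0.28$.

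\emph{Second term, small part.} The jump rate is $q_k^\alpha(t)=(k-1)(1-k^{-\alpha})+d(t)^{-\alpha}$. From $\lambda$ to $\tilde\lambda$, its first summand increases by at most $u(k-1)w_k\log k$. Its second summand decreases by at most $uw_2\log2$, because $x^{-\alpha}\log x$ decreases on $[2,\infty)$. By Lemma~\ref{lem:hellinger}, \eqref{eq:numbers} and \eqref{eq:L2},
\[
\big|(\E_d^{\tilde\lambda}-\E_d^\lambda)F^{\lambda,f}\big|\le0.69\cdot0.29\,u .
\]

\emph{Second term, constant part.} For $2\le k\le20$ we have
\[
(k-1)k^{-\alpha}\log k\ge2^{-\alpha}\log2 .
\]
This is an equality for $k=2$. For $k\ge3$, the ratio of the two sides is at least $\frac23\,2^{7/4}k^{-3/4}\log_2k$, which is unimodal and exceeds $1$ at $k=3$ and at $k=20$. Therefore $q_k^{\tilde\lambda}\ge q_k^\lambda$ for $k\le20$.

Let $q_k^*=q_k^{\tilde\lambda}$ for $k\le20$, and $q_k^*=(k-1)(1-k^{-\tilde\lambda})+d(t)^{-\lambda}$ for $k>20$. Then $q^*\ge q^\lambda$, and $q^\lambda$ is non-increasing in $t$. Construct both processes from the same variables $E_k$. By induction on $k$, the process with rates $q^*$ reaches $k$ no later and stays there no longer. As $F^{\lambda,1}$ increases in every holding time, $\E^*F^{\lambda,1}\le\E_d^\lambda F^{\lambda,1}$. Applying Lemma~\ref{lem:hellinger} to $q^*$ and $q^{\tilde\lambda}$ gives
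\[
\big(\E_d^{\tilde\lambda}-\E_d^\lambda\big)F^{\lambda,1}\le uw_2(\log2)\sqrt{0.053}\cdot2.02<0.12\,u .
\]

The four estimates add up to at most
\[
\big(-0.92+0.12+1.42\,(0.28+0.69\cdot0.29)\big)u<-0.1u .
\]
For the lower bound, apply the two estimates for the small part to $h$ itself. They bound the absolute value of the difference by $\|h\|(\sum y_k\log k+0.69\cdot2.02)u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Take $h$ and $z<1$ from Lemma~\ref{lem:eigen}, and note that $h\ge1-1.42w_2>0.4$. For $\lambda\le\lambda'$, Lemma~\ref{lem:derivative} gives $Q^\lambda h\ge h/z$. For $\lambda>\lambda'$, it gives $Q^\lambda h\ge h/z-C(\lambda-\lambda')$, which is at least $(1+c)h$ when $\lambda-\lambda'$ is small. In both cases Lemma~\ref{lem:test} shows that $R(\lambda)>1$.
\end{proof}

\end{document}
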